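\documentclass[letterpaper,11pt]{article}
\usepackage{hyperref}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Curvature and the rank of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
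\maketitle

\begin{abstract}
Buchweitz, Greuel and Schreyer conjectured that the vector bundle attached to a nontrivial graded matrix factorization of a smooth hypersurface has rank exponential in the dimension. We prove an exponential bound for all such bundles whose trace-free curvature is at most a constant times the degree of the hypersurface. The bound is uniform in the degree and holds on complete intersections of any codimension. It comes from a vanishing theorem in which the rank of a bundle enters only through its logarithm. This in turn rests on a Khintchine inequality for Clifford generators, in operator norm, whose constant does not depend on the number of generators. The same inequality shows that the form in the Kapustin-Li formula is exponentially small for factorizations of subexponential size.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $R=\C[x_1,\dots,x_n]$ and let $f\in R$ be a form of degree $d\ge2$ which defines a smooth hypersurface $X\subset\PP^{n-1}$ of dimension $m=n-2$. A graded matrix factorization of $f$ is a matrix of forms
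\[
Q=\left(\begin{array}{cc}0&\varphi\\ \psi&0\end{array}\right),\qquad Q^2=f\cdot\id ,
\]
where $\varphi$ and $\psi$ are homogeneous maps of graded free modules. The cokernel of $\varphi$ defines a vector bundle $E$ on $X$, whose rank is at most the size of $\varphi$. This bundle is arithmetically Cohen-Macaulay (ACM): we have $H^i(X,E(t))=0$ for $0<i<m$ and all $t$. By \cite{eisenbud}, every ACM bundle arises in this way, and $Q$ is contractible exactly when $E$ \emph{splits} as a sum of line bundles $\OO_X(a)$.

How small can a nontrivial factorization be? The question is already visible in the Kapustin-Li formula \cite{kapustin}. Dyckerhoff and Murfet \cite{dm} derive from local duality that the residue of $\operatorname{str}(FG\,(dQ)^{\wedge n})/n!$ is a non-degenerate pairing, where
\[
(dQ)^{\wedge n}=\sum_{\pi\in S_n}\sign(\pi)\,\partial_{\pi(1)}Q\cdots\partial_{\pi(n)}Q .
\]
So this alternating sum cannot vanish unless $Q$ is contractible. By the Amitsur-Levitzki theorem \cite{al}, the size of $Q$ must then exceed $n/2$. The expected answer is far larger. For a quadric, the matrices $\partial_iQ$ satisfy Clifford relations, and Buchweitz, Greuel and Schreyer \cite[Conjecture B]{bgs} conjectured that this case is extremal:
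\[
\rank E\ \ge\ 2^{\lfloor (m-1)/2\rfloor}\qquad\text{for every non-split ACM bundle $E$.}
\]

Splitting theorems are known for bundles of rank two and three \cite{krr,tripathi}, and Erman \cite{erman} treats the size of factorizations of certain generic polynomials. For Ulrich bundles, i.e.\ for $\varphi$ linear, a lower bound linear in $m$ is given in \cite{lrt}, and the conjecture is proved for even $d$ in \cite{drv} by a divisibility argument in $K$-theory. Exponential bounds for the related total rank problem \cite{walker,vandebogert} use free resolutions or free flags, which a matrix factorization need not have.

In this work we approach the conjecture through Hermitian geometry. Choose a K\"ahler metric in the class $c_1(\OO_X(1))$ and a Hermitian metric on $E$. For a unit tangent vector $v$, the curvature of $E$ in the direction $v$ is a Hermitian matrix $\Theta(v)$. We define the \emph{curvature width} $w(E)$ as the largest difference between two eigenvalues of any such $\Theta(v)$, minimized over both metrics. Our main result (Theorem \ref{main}) states that a non-split ACM bundle satisfies
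\[
\rank E\ \ge\ 2^{-1/4}\exp\left(\frac{m-4}{432}\cdot\frac{d^2}{w(E)^2}\right).
\]
For a variant $w^+(E)$, which measures a second fundamental form, we obtain the better dependence
\[
\rank E\ \ge\ \frac{1}{\sqrt2\,(m+1)}\exp\left(\frac{m-1}{32}\cdot\frac{d}{w^+(E)}\right).
\]
Nothing is assumed about the Chern classes of $E$ or the degrees of the entries of $Q$, and $X$ need not be general. Both inequalities hold on every smooth complete intersection, with $d$ the smallest degree of an equation.

The natural unit for the width is $d$. Spinor bundles, and their pullbacks to Fermat hypersurfaces of even degree, attain the conjectured rank and have both widths at most $d/2$. In this range our bounds therefore have the correct order of growth. We do not prove the conjecture itself. The base of our exponential is smaller than $\sqrt2$, and we have no a priori bound on the width of an arbitrary ACM bundle.

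As a second result, we prove the vanishing theorem from which the first bound follows (Theorem \ref{vanishing}). Let $(X,L)$ be any polarized manifold of dimension $m$, and let $V$ be a Hermitian bundle of rank $r$ with $\|\Theta(v)\|\le\kappa$ for all unit vectors $v$. Then
\[
H^p(X,V\otimes L^{-t})=0\qquad\text{for }\ p\le\frac m2,\quad t>4\kappa\sqrt{m\log(\sqrt2\,r)} .
\]
The usual estimate of the Bochner curvature term requires $t$ to be of order $\kappa\min(m,r)$. Le Potier's theorem \cite{lepotier} gives nothing once $r>m$.

The logarithm comes from linear algebra. For Hermitian $r\times r$ matrices $A_1,\dots,A_n$ and Clifford generators $\gamma_1,\dots,\gamma_n$, we show (Theorem \ref{khintchine})
\begin{equation}\label{intro.k}
\Big\|\sum_iA_i\otimes\gamma_i\Big\|\ \le\ 2\sqrt{\log(\sqrt2\,r)}\ \Big\|\sum_iA_i^2\Big\|^{1/2}.
\end{equation}
With independent Gaussians in place of the $\gamma_i$, and the expected norm on the left, an inequality of this shape is the matrix Khintchine inequality \cite{lpp,tropp}. Its trace moment proof, applied to the $\gamma_i$, produces the logarithm of the total dimension $r\,2^{n/2}$. The point of (\ref{intro.k}) is that the dimension of the spinors drops out. Related uncertainty principles for fermions, with scalar coefficients, appear in \cite{ackk}.

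We now outline the proof of (\ref{intro.k}). Write $H=\sum A_i\otimes\gamma_i$. We take traces over the small factor $\C^r$ only, so that the result is an element of the Clifford algebra. Cyclicity of the trace then cancels against anticommutativity. This is the cancellation in Rosset's proof of the Amitsur-Levitzki theorem \cite{rosset}, and we combine it with positivity. There are three steps:
\begin{enumerate}[(I)]
\item Bound products in which each factor uses new generators (\emph{partial traces}).
\item Write $e^{\lambda H}$ as a limit of conditional expectations of such products (\emph{time slicing}).
\item Add up the contributions of repeated generators (\emph{Dyck paths}).
\end{enumerate}
The products in (II) are discrete versions of It\^o-Clifford integrals \cite{bsw}.

The paper is organized as follows. Section \ref{sect.prelim} collects the facts that we use. Section \ref{sect.k} carries out steps (I) through (III) and applies the result to the form $(dQ)^{\wedge n}$. The vanishing theorems are proved in Section \ref{sect.van} and the rank bounds in Section \ref{sect.rank}.\\

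\emph{Conventions.} We work over $\C$. Hilbert spaces are finite dimensional, $\|\cdot\|$ is the operator norm, and logarithms are natural. Tensor products of algebras are ungraded. We abbreviate
\[
\ell(r)=\log(\sqrt2\,r).
\]

\section{Preliminaries}\label{sect.prelim}

\subsection{Clifford algebras and partial traces}\label{sect.cl}

For a Euclidean space $W$, let $\Cl(W)$ be its complex Clifford $C^*$-algebra. An orthonormal basis of $W$ gives Hermitian generators with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. We identify $\Cl(W)$, as a vector space, with the exterior algebra $\Lambda(W\otimes\C)$: a product of mutually orthogonal vectors corresponds to their wedge product.

For a subspace $W'\subset W$, there is a trace preserving conditional expectation
\[
\mathbb E:\ \Cl(W)\longrightarrow\Cl(W').
\]
It is unital and completely positive, so $\id\otimes\mathbb E$ does not increase norms. On exterior algebras, $\mathbb E$ is the homomorphism induced by the orthogonal projection $W\to W'$.

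Let $\HH$ be a Hilbert space. We write $\tr:\End(\HH)\otimes\Cl(W)\to\Cl(W)$ for the unnormalized trace over $\HH$. It preserves positivity and satisfies $\tr(BY)=\tr(YB)$ for $B\in\End(\HH)$. We decompose $Y=Y^++Y^-$ according to parity in $\Cl(W)$, and for $Y\ge0$ we set
\[
\nu(Y)=\|\tr Y^+\| .
\]

\begin{lem}\label{nu}
Let $Y\in\End(\HH)\otimes\Cl(W)$ be positive. Then $Y^+\ge0$, and
\begin{enumerate}[(a)]
\item $\|Y\|\le2\dim(\HH)\,\nu(Y)$,
\item $0\le\tr(SY^+)\le\|S\|\tr Y^+$ for every positive $S\in\End(\HH)$,
\item $\nu(B^*YB)\le\|B\|^2\,\nu(Y)$ for every linear map $B:\HH'\to\HH$.
\end{enumerate}
\end{lem}
\begin{proof}
The parity automorphism sends $Y$ to $Y^+-Y^-$, which is therefore positive. Hence $0\le Y\le2Y^+$.

For (a), write $Y^+=Z^*Z$, and let $Z_a$ be the block columns of $Z$ for an orthonormal basis of $\HH$. Then $\|Y^+\|\le\sum_a\|Z_a^*Z_a\|$, and each $Z_a^*Z_a$ is at most $\tr Y^+$.

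For (b), note that $\tr(SY^+)=\tr(S^{1/2}Y^+S^{1/2})\ge0$, and apply this also to $\|S\|-S$. Part (c) is the case $S=BB^*$.
\end{proof}

\subsection{The curvature operator}\label{sect.curv}

Let $X$ be a compact complex manifold of dimension $m$ and let $V$ be a Hermitian holomorphic bundle on $X$. We write its Chern curvature as $\sum\Theta_{jk}\,dz_j\wedge d\bar z_k$, so that $\Theta_{jk}^*=\Theta_{kj}$. For a tangent vector $v$ we set
\[
\Theta(v)=\sum_{j,k}v_j\bar v_k\,\Theta_{jk}.
\]
Let $L$ be a Hermitian line bundle of positive curvature. We always give $X$ the K\"ahler metric $|v|^2=\Theta_L(v)$, and we use coordinates which are orthonormal at the point under consideration.

Let $\varepsilon_k$ be exterior multiplication by $d\bar z_k$ on $\Lambda^{0,\bullet}$, and let $\iota_k$ be its adjoint. Then
\begin{equation}\label{majorana}
\varepsilon_k=\tfrac12(\gamma_k+i\gamma_k'),\qquad\iota_k=\tfrac12(\gamma_k-i\gamma'_k),
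\end{equation}
where $\gamma_k=\varepsilon_k+\iota_k$ and $\gamma'_k=i(\iota_k-\varepsilon_k)$ form a system of $2m$ Clifford generators. We consider the Hermitian operator
\[
T_V=\sum_{j,k}\Theta_{jk}\otimes\varepsilon_k\iota_j\qquad\text{on }V_x\otimes\Lambda^{0,\bullet}.
\]

\begin{prop}\label{bkn}
Let $0\le p<m$ and $q=m-p$, and let $t$ be a positive integer. Suppose that at every point the restriction of $T_{V^\vee}$ to forms of degree $q$ has norm less than $tq$. Then $H^p(X,V\otimes L^{-t})=0$.
\end{prop}
\begin{proof}
By Serre duality, it suffices to show that $H^q(X,K_X\otimes V^\vee\otimes L^t)=0$. On $(m,q)$-forms, the curvature term of the Bochner-Kodaira-Nakano formula is $T_{V^\vee}+tq$, see \cite[Chapter VII, \S\S1 and 7]{demailly}. It is positive definite, so every harmonic form vanishes.
\end{proof}

\subsection{Cohomology operators}

Let $S=R/(f_1,\dots,f_c)$, where the $f_i$ are a regular sequence of forms of degrees $d_i\ge2$. Suppose that $X=\operatorname{Proj}S$ is smooth of dimension $m\ge1$. ACM bundles and split bundles on $X$ are defined as in the introduction. The following standard consequence of the theory of cohomology operators is all that we need to know about them.

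\begin{prop}\label{nonvanishing}
Let $E$ be a non-split ACM bundle on $X$. Then there is an index $i$ such that
\[
H^{2j}\big(X,\End(E)(-jd_i)\big)\ne0\qquad\text{whenever }0\le2j\le m .
\]
\end{prop}
\begin{proof}
The graded module $M=\bigoplus_tH^0(X,E(t))$ has depth $m+1$ and is not free. Its projective dimension is therefore infinite.

The cohomology operators of \cite{gulliksen,eisenbud} give commuting classes $\chi_i\in\Ext^2_S(M,M)$ of internal degree $-d_i$. Under the Yoneda product, $\Ext^\bullet_S(M,\C)$ is finitely generated over $\C[\chi_1,\dots,\chi_c]$, see \cite{gulliksen,ab}. Since $\Ext_S^\bullet(M,\C)$ has infinite dimension, some $\chi_i$ is not nilpotent. (For $c=1$ this class is the periodicity of the resolution given by the matrix factorization.)

Let $\m$ be the irrelevant ideal of $S$. Restriction to the punctured cone gives a graded map
\[
\Ext_S^p(M,M)\longrightarrow\bigoplus_tH^p\big(X,\End(E)(t)\big),
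\]
whose kernel is the image of $\Ext^p_S(M,R\Gamma_\m M)$. The complex $R\Gamma_\m M$ has cohomology only in degree $m+1$, so this group vanishes for $p\le m$. Hence $\chi_i^j$ has nonzero image when $2j\le m$.
\end{proof}

\section{A Khintchine Inequality for Clifford Generators}\label{sect.k}

We fix Hermitian $r\times r$ matrices $A_1,\dots,A_n$ and set
\[
H=\sum_iA_i\otimes\gamma_i\ \in\ \End(\C^r)\otimes\Cl(\R^n),\qquad\sigma=\Big\|\sum_iA_i^2\Big\|^{1/2}.
\]
Our aim is to bound $e^{\lambda H}$ for $\lambda>0$.

\subsection{(I) Partial traces}

The basic observation is that a factor built from new generators changes $\nu$ only to second order.

\begin{lem}\label{slice}
Let $a_1,\dots,a_n\in\End(\HH)$ be Hermitian and let $S=\sum a_i^2$. Let $W=W_0\oplus\R^n$, let $\eta_1,\dots,\eta_n$ be the generators of the second summand, and put
\[
G=\sum_ia_i\otimes\eta_i,\qquad U=1+sG+\tfrac12s^2(G^2-S),\qquad0<s\le1 .
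\]
Then every positive $Y\in\End(\HH)\otimes\Cl(W_0)$ satisfies
\[
\nu(UYU)\ \le\ \big(1+s^2\|S\|+Cs^3\big)\,\nu(Y).
\]
The constant $C$ depends on $\HH$ and the $a_i$, but not on $W_0$, $Y$ or $s$.
\end{lem}
\begin{proof}
Each $\eta_i$ commutes with $Y^+$ and anticommutes with $Y^-$. We expand $\tr(UYU)^+$ in powers of $s$. The coefficient of $s$ is
\[
\tr(GY^-+Y^-G)=\sum_i\eta_i\big(\tr(a_iY^-)-\tr(Y^-a_i)\big)=0 .
\]
Since $G^2-S=\sum_{i\ne j}a_ia_j\otimes\eta_i\eta_j$, the coefficient of $s^2$ is the sum of the two expressions
\begin{align*}
\tr(GY^+G)&=\tr(SY^+)+\sum_{i\ne j}\eta_i\eta_j\tr(a_ja_iY^+),\\
\tfrac12\tr\big((G^2-S)Y^++Y^+(G^2-S)\big)&=\sum_{i\ne j}\eta_i\eta_j\tr(a_ia_jY^+).
\end{align*}
Now $a_ia_j+a_ja_i$ is symmetric in $i$ and $j$, while $\eta_i\eta_j$ is antisymmetric. The two sums cancel, and only $\tr(SY^+)$ remains. Its norm is at most $\|S\|\nu(Y)$ by Lemma \ref{nu}(b).

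The coefficients of $s^3$ and $s^4$ have norm at most $C'\|Y\|$, where $C'$ depends only on $\dim\HH$ and $\sum\|a_i\|$. Lemma \ref{nu}(a) converts this into a multiple of $\nu(Y)$.
\end{proof}

\subsection{(II) Time slicing}

In the expansion of $e^{\lambda H}$ a generator may occur more than once, so Lemma \ref{slice} does not apply directly. We record the repetitions in an auxiliary Fock space.

Let $\Phi=\Lambda(\C^n)$, with vacuum vector $\Omega=1$, parity operator $P$ and exterior multiplications $e_1,\dots,e_n$. The operators $\zeta_i=e_i+e_i^*$ satisfy the Clifford relations and anticommute with $P$. We set
\[
\HH=\C^r\otimes\Phi,\qquad a_i=A_i\otimes P,\qquad K=\sum_iA_i\otimes\zeta_i\in\End(\HH),
\]
and let $J:\C^r\to\HH$ be the isometry $u\mapsto u\otimes\Omega$. Note that $S=\sum a_i^2$ has norm $\sigma^2$.

For an integer $N\ge\lambda^2$, let $W=(\R^n)^{\oplus N}$, with generators $\eta_{i,l}$ for $1\le l\le N$. We embed $\Cl(\R^n)$ in $\Cl(W)$ by
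\[
\gamma_i=N^{-1/2}\sum_l\eta_{i,l},
\]
and we let $\mathbb E$ be the conditional expectation onto it. With $s=\lambda/\sqrt N$, define
\[
G_l=\sum_ia_i\otimes\eta_{i,l},\qquad U_l=1+sG_l+\tfrac12s^2(G_l^2-S),
\]
and
\[
Z_N=J^*\Big(U_1+\frac\lambda NK\Big)\cdots\Big(U_N+\frac\lambda NK\Big)J\ \in\ \End(\C^r)\otimes\Cl(W).
\]

\begin{lem}\label{limit}
We have $\lim_{N\to\infty}(\id\otimes\mathbb E)(Z_N)=e^{\lambda H}$.
\end{lem}
\begin{proof}
We use the identification of Section \ref{sect.cl}, and write $\xi_i$ for $\gamma_i$ viewed in the exterior algebra $\Lambda=\Lambda(\xi_1,\dots,\xi_n)$. Under this identification $G_l^2-S$ becomes $G_l\wedge G_l$. Different factors of $Z_N$ involve orthogonal generators, so their Clifford product is their wedge product.

The map $\mathbb E$ is multiplicative for the wedge product and sends $\eta_{i,l}$ to $N^{-1/2}\xi_i$. Put $\widehat G=\sum a_i\otimes\xi_i$. Calculating in the finite dimensional algebra $\End(\HH)\otimes\Lambda$, we obtain
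\[
(\id\otimes\mathbb E)(Z_N)=J^*\Big(1+\frac\lambda N(\widehat G+K)+\frac{\lambda^2}{2N^2}\widehat G^2\Big)^NJ\ \longrightarrow\ J^*e^{\lambda(\widehat G+K)}J .
\]
We have $\widehat G+K=\sum A_i\otimes\delta_i$, where
\[
\delta_i=P\otimes\xi_i+\zeta_i\otimes1\ \in\ \End(\Phi)\otimes\Lambda .
\]
These elements satisfy $\delta_i\delta_j+\delta_j\delta_i=2\delta_{ij}$. Hence $\gamma_i\mapsto\delta_i$ defines an algebra homomorphism $\Cl(\R^n)\to\End(\Phi)\otimes\Lambda$, and it carries $e^{\lambda H}$ to $e^{\lambda(\widehat G+K)}$.

A nonempty product of distinct $\zeta_i$ has zero vacuum expectation, and $P\Omega=\Omega$. Therefore
\[
\langle\Omega,\delta_{i_1}\cdots\delta_{i_k}\Omega\rangle=\xi_{i_1}\wedge\dots\wedge\xi_{i_k}\qquad\text{for }i_1<\dots<i_k .
\]
So the homomorphism followed by the vacuum expectation is our identification $\Cl(\R^n)\cong\Lambda$. This proves the claim.
\end{proof}

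\subsection{(III) Dyck paths}

\begin{lem}\label{bound}
We have $\limsup_{N\to\infty}\|Z_N\|\le\sqrt2\,r\,e^{\lambda^2\sigma^2}$.
\end{lem}
\begin{proof}
Consider first a product $F=F_1\cdots F_N$ in which each $F_l$ is either $U_l$ or an operator $B_l\in\End(\HH)$. Starting from $Y_0=JJ^*$, define $Y_l=F_l^*Y_{l-1}F_l$. We have $\nu(Y_0)=r$, and $Y_{l-1}$ does not involve the generators $\eta_{i,l}$. So Lemma \ref{slice} or Lemma \ref{nu}(c) applies at each step. At the end we compress by $J$ and use Lemma \ref{nu}(a) on $\C^r$. The result is
\begin{equation}\label{product}
\|J^*FJ\|^2=\|J^*Y_NJ\|\le2r\,\nu(Y_N)\le2r^2\,\theta_N\prod\|B_l\|^2,
\end{equation}
where $\theta_N=(1+s^2\sigma^2+Cs^3)^N$. The constant $C$ does not depend on $N$, so $\theta_N\to e^{\lambda^2\sigma^2}$.

Next we decompose $K$ according to the degree in $\Phi$. Its component from degree $h-1$ to degree $h$ is the composite
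\[
\C^r\otimes\Phi^{h-1}\longrightarrow\C^r\otimes\C^n\otimes\Phi^{h-1}\longrightarrow\C^r\otimes\Phi^h
\]
of the column $(A_i)_i$ and the wedge product. These maps have norms $\sigma$ and at most $\sqrt h$. The component from degree $h$ to degree $h-1$ is the adjoint, and there are no others.

We now expand $Z_N$ and split each occurrence of $K$ into these components. The $U_l$ preserve the degree in $\Phi$, and the product begins and ends in degree $0$. A nonzero term therefore contains an even number $2k$ of factors $K$, and the successive degrees form a Dyck path of length $2k$.

For a given path, the product of the norms of the components is at most $\sigma^{2k}\prod h$, where $h$ runs over the heights reached by the up-steps. The sum of $\prod h$ over all Dyck paths of length $2k$ is $(2k)!/(2^kk!)$. Indeed, it counts the perfect matchings of $2k$ points: a down-step from height $h$ closes one of $h$ open pairs. Applying (\ref{product}) to each term, we find
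\[
\|Z_N\|\le\sqrt{2\theta_N}\,r\sum_k\binom N{2k}\Big(\frac{\lambda\sigma}N\Big)^{2k}\frac{(2k)!}{2^kk!}\le\sqrt{2\theta_N}\,r\,e^{\lambda^2\sigma^2/2}.\qedhere
\]
\end{proof}

\begin{theo}\label{khintchine}
For Hermitian $r\times r$ matrices $A_1,\dots,A_n$ and Hermitian operators $\gamma_1,\dots,\gamma_n$ satisfying the Clifford relations, we have
\[
\Big\|\sum_iA_i\otimes\gamma_i\Big\|\ \le\ 2\sqrt{\ell(r)}\ \Big\|\sum_iA_i^2\Big\|^{1/2}.
\]
\end{theo}
\begin{proof}
It suffices to treat the generators of $\Cl(\R^n)$, and we may assume $\sigma>0$. Lemmas \ref{limit} and \ref{bound} give
\[
\|e^{\lambda H}\|\le e^{\ell(r)+\lambda^2\sigma^2}.
\]
Taking $\lambda=\sqrt{\ell(r)}/\sigma$, we see that the largest eigenvalue of $H$ is at most $2\sigma\sqrt{\ell(r)}$. The same applies to $-H$.
\end{proof}

\begin{remark}
The inequality is sharp up to a factor less than $1.18$ whenever $r$ is a power of $2$. Take $r=2^k$ and $n=2k+1$, and let the $A_i$ be anticommuting Hermitian involutions. The operators $A_i\otimes\gamma_i$ are then commuting involutions, and no nonempty product of distinct ones is a scalar. So the left side equals $n$, while the right side equals $n\sqrt{2\log2}$.
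\end{remark}

We conclude this section with the consequence for the Kapustin-Li form. The standard polynomial of degree $n$ is an identity for $r\times r$ matrices only when $n\ge2r$. After division by $n!$, however, it is small as soon as $n$ exceeds a constant times $\log r$.

\begin{cor}\label{standard}
For arbitrary complex $r\times r$ matrices $B_1,\dots,B_n$, we have
\[
\frac1{n!}\Big\|\sum_{\pi\in S_n}\sign(\pi)B_{\pi(1)}\cdots B_{\pi(n)}\Big\|\ \le\ \Big(\frac{16e^2\,\ell(r)}n\Big)^{n/2}\prod_i\|B_i\| .
\]
In particular, taking $B_i=\partial_iQ$, this bounds $\|(dQ)^{\wedge n}\|/n!$ at every point, for any matrix factorization $Q$ of total size $r$.
\end{cor}
\begin{proof}
By multilinearity we may assume $\|B_i\|=1$. Apply Theorem \ref{khintchine} to the real and imaginary parts of the $B_i$. It shows that $B=\sum B_i\otimes\gamma_i$ has norm at most $4\sqrt{n\,\ell(r)}$.

The alternating sum is the coefficient of $\gamma_1\cdots\gamma_n$ in $B^n$. This coefficient is obtained by multiplying with a unitary and taking the normalized trace on $\Cl(\R^n)$. Its norm is therefore at most $\|B\|^n$. Finally, $n!\ge(n/e)^n$.
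\end{proof}

\section{Vanishing Theorems}\label{sect.van}

We return to the setting of Section \ref{sect.curv}. Thus $X$ is a compact complex manifold of dimension $m$, with the K\"ahler metric defined by a positive line bundle $L$. Throughout, $t$ is a positive integer and $0\le p<m$.

\subsection{Bounded curvature}

\begin{theo}\label{vanishing}
Let $V$ be a Hermitian holomorphic bundle of rank $r$ with $\|\Theta(v)\|\le\kappa|v|^2$ for all tangent vectors $v$. Then
\[
H^p(X,V\otimes L^{-t})=0\qquad\text{whenever}\qquad t^2(m-p)>8\kappa^2m^2\,\ell(r).
\]
\end{theo}
\begin{proof}
The dual bundle satisfies the same hypothesis. By Proposition \ref{bkn}, it therefore suffices to show that $T_V$ has norm at most $2\kappa m\sqrt{2q\,\ell(r)}$ on forms of degree $q=m-p$.

Write $\Theta_{jk}=\Theta'_{jk}+i\Theta''_{jk}$ with $\Theta'_{jk}$ and $\Theta''_{jk}$ Hermitian. For $j\ne k$, each of these is, up to sign, half the difference of two values of $\Theta(v)$. The vectors $v$ needed are $(\partial_j\pm\partial_k)/\sqrt2$ and $(\partial_j\pm i\partial_k)/\sqrt2$. Hence $\Theta'_{jk}$ and $\Theta''_{jk}$ have norm at most $\kappa$, and this is also clear for $j=k$.

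For fixed $j$, put $B_j=\sum_k\Theta_{jk}\otimes\varepsilon_k$. By (\ref{majorana}),
\[
B_j=\frac12\sum_k\big(\Theta'_{jk}\otimes\gamma_k-\Theta''_{jk}\otimes\gamma'_k\big)+\frac i2\sum_k\big(\Theta''_{jk}\otimes\gamma_k+\Theta'_{jk}\otimes\gamma'_k\big).
\]
Theorem \ref{khintchine} applies to each of the two sums with $\sigma^2\le2m\kappa^2$. It gives
\[
\|B_j\|\le2\kappa\sqrt{2m\,\ell(r)} .
\]
Now let $u$ have degree $q$. Then $\sum_j|\iota_ju|^2=q|u|^2$, and the Cauchy-Schwarz inequality yields
\[
|T_Vu|\le\sum_j\|B_j\|\,|\iota_ju|\le2\kappa\sqrt{2m\,\ell(r)}\,\sqrt{mq}\;|u| .\qedhere
\]
\end{proof}

\subsection{Bounded second fundamental form}

We say that the curvature of a Hermitian bundle $E$ is \emph{$w$-factorizable} if, at every point $x$, it can be written as
\begin{equation}\label{factor}
\Theta(v)=b(v)\id+\beta(v)\beta(v)^*,\qquad\|\beta(v)\|^2\le w\,|v|^2 .
\end{equation}
Here $b$ is a scalar Hermitian form, and $\beta(v):\C^M\to E_x$ depends linearly on $v$, with $M$ arbitrary. For a quotient of a trivial bundle with the quotient metric, we can take $b=0$ and let $\beta$ be the second fundamental form. In this situation Theorem \ref{khintchine} can be used on both indices of $\Theta_{jk}$.

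\begin{theo}\label{vanishing2}
Let $E$ be a Hermitian holomorphic bundle of rank $\rho$ whose curvature is $w$-factorizable. Then
\[
H^p\big(X,\End(E)\otimes L^{-t}\big)=0\qquad\text{whenever}\qquad t(m-p)>4mw\,\ell\big((m+1)\rho\big).
\]
\end{theo}
\begin{proof}
We abbreviate $\ell=\ell((m+1)\rho)$ and note that $\ell\ge1$. The Hermitian bundle $\End(E)=E\otimes E^\vee$ is self-dual. So it suffices to show that $\|T_{\End(E)}\|\le4mw\ell$.

Write $\beta(v)=\sum v_j\beta_j$. Restricting to the span of the images of the $\beta_j^*$, we may assume $M\le m\rho$. The form $b$ cancels in the curvature of $E\otimes E^\vee$. Hence $T_{\End(E)}=T_1+T_2$, where $T_1$ acts on $E_x\otimes\Lambda^{0,\bullet}$ and $T_2$ acts on $E^\vee_x\otimes\Lambda^{0,\bullet}$. Using $\varepsilon_k\iota_j=\delta_{jk}-\iota_j\varepsilon_k$, we calculate
\begin{align*}
T_1&=\sum_{j,k}\beta_j\beta_k^*\otimes\varepsilon_k\iota_j=\sum_j\beta_j\beta_j^*-D_1D_1^*,&D_1&=\sum_j\beta_j\otimes\iota_j,\\
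T_2&=-\sum_{j,k}\bar\beta_k\beta_j^{\,\mathrm T}\otimes\varepsilon_k\iota_j=-D_2D_2^*,&D_2&=\sum_k\bar\beta_k\otimes\varepsilon_k .
\end{align*}

We regard $\beta_j$ as an off-diagonal operator on $E_x\oplus\C^M$, a space of dimension at most $(m+1)\rho$. Then $\|D_1\|=\|D_1+D_1^*\|$, and by (\ref{majorana})
\[
D_1+D_1^*=\sum_j\frac{\beta_j+\beta_j^*}2\otimes\gamma_j+\sum_j\frac{i(\beta_j^*-\beta_j)}2\otimes\gamma'_j .
\]
The $2m$ coefficients are Hermitian of norm at most $\sqrt w/2$. Theorem \ref{khintchine} gives $\|D_1\|^2\le2mw\ell$. The same argument applies to $D_2$, so $\|T_2\|\le2mw\ell$.

Finally, $T_1$ is a difference of two positive operators of norms at most $mw$ and $2mw\ell$. Hence $\|T_1\|\le2mw\ell$ as well.
\end{proof}

\section{The Rank of ACM Bundles}\label{sect.rank}

\subsection{The exponential bound}

Let $E$ be a holomorphic bundle on a smooth variety $X\subset\PP^{n-1}$. We consider all pairs consisting of a positively curved metric on $L=\OO_X(1)$ and a Hermitian metric on $E$, and define two numbers.
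\begin{enumerate}[(1)]
\item $w(E)$ is the infimum of those $w$ such that, for some pair, any two eigenvalues of $\Theta(v)$ differ by at most $w|v|^2$, for all $v$.
\item $w^+(E)$ is the infimum of those $w$ such that, for some pair, the curvature is $w$-factorizable.
\end{enumerate}
Both numbers are unchanged if $E$ is twisted by a line bundle, and (\ref{factor}) shows that $w(E)\le w^+(E)$.

\begin{theo}\label{main}
Let $X$ be a smooth complex complete intersection of dimension $m\ge5$ whose equations have degree at least $d\ge2$. Let $E$ be a non-split ACM bundle on $X$. Then $w(E)>0$, and
\begin{enumerate}[(a)]
\item $\displaystyle\rank E\ \ge\ 2^{-1/4}\exp\left(\frac{m-4}{432}\cdot\frac{d^2}{w(E)^2}\right)$,
\item $\displaystyle\rank E\ \ge\ \frac1{\sqrt2\,(m+1)}\exp\left(\frac{m-1}{32}\cdot\frac d{w^+(E)}\right)$.
\end{enumerate}
If $X$ is a hypersurface, the same bounds hold for the size of every graded matrix factorization with cokernel $E$.
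\end{theo}
\begin{proof}
Let $\rho=\rank E$. By Proposition \ref{nonvanishing}, for each $j$ with $0<2j<m$ there is an integer $t\ge jd$ such that
\begin{equation}\label{class}
H^{2j}\big(X,\End(E)\otimes L^{-t}\big)\ne0 .
\end{equation}

(a) Let $w>w(E)$ and choose metrics as in (1). The curvature of $\End(E)$ in the direction $v$ is the commutator with $\Theta(v)$. Its eigenvalues are the differences of the eigenvalues of $\Theta(v)$. So Theorem \ref{vanishing} applies with $\kappa=w$ and $r=\rho^2$, and (\ref{class}) forces
\[
j^2d^2(m-2j)\le8w^2m^2\,\ell(\rho^2).
\]
Take $j=\lfloor m/3\rfloor$. Then
\[
j^2(m-2j)\ge\frac{(m-2)^2m}{27}\ge\frac{(m-4)m^2}{27},
\]
and therefore
\[
\log(\sqrt2\,\rho^2)\ge\frac{(m-4)d^2}{216\,w^2}.
\]
Letting $w$ decrease to $w(E)$ proves both $w(E)>0$ and (a).

(b) Let $w>w^+(E)$. By Theorem \ref{vanishing2} and (\ref{class}),
\[
jd\,(m-2j)\le4mw\,\ell\big((m+1)\rho\big).
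\]
Take for $j$ an integer nearest to $m/4$. Then
\[
j(m-2j)=\frac{m^2}8-2\Big(j-\frac m4\Big)^2\ge\frac{m^2-4}8\ge\frac{m(m-1)}8 .
\]
Thus $\ell((m+1)\rho)\ge(m-1)d/(32w)$, which gives (b).

The last assertion holds because $E$ is a quotient of a bundle whose rank is the size of $\varphi$.
\end{proof}

The metric in (a) need not live on $E$ itself. We may first pass to a finite cover and discard extension classes, and we may use a different K\"ahler metric for each piece.

\begin{cor}\label{filtered}
Let $X$ and $E$ be as in Theorem \ref{main}. Let $\pi:Y\to X$ be a finite surjective map from a smooth variety, and let $\pi^*E$ be filtered by subbundles with quotients $E_a$. Suppose that there are $c\in\R$ and $w>0$ with the following property. For each $a$ there are a Hermitian metric on $E_a$ and a positively curved metric $h_a$ on $\pi^*\OO_X(1)$, with associated norm $|\cdot|_a$, such that
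\[
\big\|\Theta_{E_a}(v)-c\,|v|_a^2\big\|\le\tfrac12w\,|v|_a^2\qquad\text{for all }v .
\]
Then Theorem \ref{main}(a) holds with $w$ in place of $w(E)$.
\end{cor}
\begin{proof}
The trace splits $\OO_X$ off $\pi_*\OO_Y$, so (\ref{class}) remains true on $Y$. It then holds with $\End(\pi^*E)$ replaced by one of its subquotients $V=E_a^\vee\otimes E_b$.

Give $\pi^*\OO_X(1)$ the metric $\sqrt{h_ah_b}$, so that $|v|^2=(|v|_a^2+|v|_b^2)/2$. Multiply the metric of $V$ by the function $(h_a/h_b)^c$. This adds $c(|v|_a^2-|v|_b^2)$ to $\Theta_V(v)$, which then has norm at most $w|v|^2$. Since $\rank V\le\rho^2$, the proof of (a) goes through unchanged.
\end{proof}

\subsection{Sharpness and scope}

Let $\Sigma$ be the dual of a spinor bundle on the smooth quadric of dimension $m\ge5$. It is an irreducible homogeneous ACM bundle of rank $2^{\lfloor(m-1)/2\rfloor}$, and both $\Sigma$ and $\Sigma^\vee(1)$ are globally generated \cite{ottaviani}. Its invariant metric is unique up to a scalar, so it agrees with both quotient metrics. Hence $\Theta(v)=\beta(v)\beta(v)^*$ and $\Theta(v)\le|v|^2$. This shows that $w^+(\Sigma)\le1$.

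Now let $X$ be the Fermat hypersurface of even degree $d=2e$. Let $E$ be the pullback of $\Sigma$ under the finite map $(x_i)\mapsto(x_i^e)$ from $X$ to the quadric. It is the cokernel of a matrix factorization without constant entries, so it is ACM and non-split. The invariant K\"ahler form pulls back to a semipositive form in the class $e\,c_1(\OO_X(1))$. Dividing it by $e$ and mixing in a small multiple of the Fubini-Study form, we obtain
\[
w(E)\le w^+(E)\le d/2,\qquad\rank E=2^{\lfloor(m-1)/2\rfloor}.
\]
Consequently, fix any $\Lambda\ge1/2$ and consider non-split ACM bundles of width at most $\Lambda d$ on smooth $m$-dimensional hypersurfaces of even degree $d$. The logarithm of their least rank lies between two positive multiples of $m$ for large $m$, uniformly in $d$.

What remains open is the size of the width in general. Theorem \ref{main} shows that a family of non-split ACM bundles of subexponential rank must have $w(E)/d\to\infty$. If the rank is polynomial in $m$, then $w(E)/d$ is at least of order $\sqrt{m/\log m}$ and $w^+(E)/d$ is at least of order $m/\log m$. The argument given here does not exclude such families.

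\end{document}
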